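\documentclass[english,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\A{\mathbb A}
\newcommand\fo{\mathfrak o}
\newcommand\fm{\mathfrak m}
\newcommand\sA{\mathcal A}
\newcommand\sO{\mathcal O}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\an{\mathrm{an}}
\renewcommand\epsilon{\varepsilon}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\spe{sp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Examples}[equation]{Examples}
\newtheorem{Text}[equation]{}

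\begin{document}

\title{Sums of squares on curves over arbitrary real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scheiderer and Plaumann determined the affine curves over $\R$ on which every non-negative polynomial function is a sum of squares. Over a non-archimedean real closed field their conditions are no longer sufficient. We complete the classification over every real closed field, including singular and reducible curves. The additional requirement is that the reduction of the curve modulo each convex subring has only ordinary real singularities and only real intersection points. We deduce a criterion for uniform degree bounds in families of real curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be an affine curve over a real closed field $R$. One says that \emph{psd$=$sos} in $R[C]$ if each element of $R[C]$ that is non-negative (\emph{psd}) on $C(R)$ is a sum of squares in $R[C]$. For $R=\R$, the curves with this property were classified by Scheiderer \cite{S1,S2} in the irreducible case and by Plaumann \cite{Pl} in general.

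For other ground fields, these papers give a complete answer when all bounded polynomial functions on $C$ are constant. The remaining case rests on the archimedean property, and the classification really does change without it: Scheiderer \cite{S1} found non-singular curves of genus one over non-archimedean fields that have a non-real point at infinity and on which psd$\neq$sos. On the positive side, he proved that psd$=$sos on a non-singular curve \emph{defined over $\R$} survives every real closed extension of the ground field \cite{S5}. I know of no earlier criterion for curves with arbitrary coefficients in $R$, even for non-singular ones. The question also matters over $\R$, because curves over non-archimedean fields govern the degrees of sums of squares in degenerating families. For genus one, these degrees were studied in \cite{S4}.

In this paper we solve the problem for all curves and all real closed fields. We may assume that $C$ is \emph{real}, meaning that $C(R)$ is Zariski-dense. Indeed, on a connected component without real points every function is a sum of squares, and any other connected component on which psd$=$sos is real \cite[Cor.~2.10]{Pl}.

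Let $\fo$ be a convex subring of $R$. It is a valuation ring with real closed residue field $k$. Take all bounded $f\in R[C]$ with $f(C(R))\subset\fo$, and compose them with the residue map. The resulting functions $C(R)\to k$ form a $k$-algebra. We call its spectrum $\ol C_\fo$ the \emph{reduction} of $C$. It involves no choice of equations, and we will show that it is a real affine variety over $k$ of dimension at most one.

\begin{Thm*}
Let $C$ be a real affine curve over a real closed field $R$. Denote by $C'$ the union of those irreducible components on which every bounded polynomial function is constant. Then psd$=$sos in $R[C]$ if and only if all of the following hold:
\begin{enumerate}
\item Every real singular point of $C$ is an ordinary multiple point with independent tangents.
\item Distinct irreducible components of $C$ meet only in real points.
\item Every irreducible component of $C'$ is isomorphic to an open subcurve of $\A^1_R$.
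\item The incidence graph of $C'$ is a forest.
\item For every convex subring $\fo$ of $R$, the reduction $\ol C_\fo$ satisfies \textup{(1)} and \textup{(2)}.
\end{enumerate}
\end{Thm*}

Conditions (1)--(4) are Plaumann's; see \ref{Bounded} for the graph. They imply (5) for $\fo=R$, so that we recover his theorem when $R=\R$. Here are some examples, which are verified in section \ref{Sec:Explicit}.

\begin{enumerate}
\item Let $C=\{(x^2+y^2-1)(y-a)=0\}$ with $0\le a<1$, a circle and a secant. Then psd$=$sos if and only if $1-a\ge 1/n$ for some $n\in\N$.
\item Let $C=\{y^2=x(\alpha-x)(1-\beta-x)(1-x)\}$ with $\alpha,\beta>0$ and $\alpha+\beta<1$. This curve has two ovals, of widths $\alpha$ and $\beta$. Here psd$=$sos if and only if $(\alpha/2)^n\le\beta$ and $(\beta/2)^n\le\alpha$ for some $n\in\N$.
\item Let $C=\{y^2=(1-x^2)((x-u)^2+v^2)\}$ with $u\ge2$ and $v>0$. Condition (5) fails for exactly those $\fo$ that contain $u$ but not $1/v$. So it does not suffice to test the smallest convex subring.
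\end{enumerate}

The main work lies in the sufficiency of the conditions. We pass from $C$ to its reductions one valuation of rank one at a time. A psd function is replaced by a positive element of $LL^*$, where $L$ is an invertible module over the complexified coordinate ring. The key step, Prop.~\ref{ReducePair}, shows by a count of lengths that $L$ can be modified so as to remain invertible after reduction. Reducible singular curves enter this induction even if $C$ is non-singular. The idea of working over a convex subring of $R$ is taken from \cite{S5}, where the curve is defined over $\R$ and does not degenerate.

The paper is arranged as follows. Section \ref{Sec:Prelim} contains notation and a variant of Schm\"udgen's theorem. In section \ref{Sec:Red} we study reductions by means of non-archimedean analytic geometry. The theorem is proved in section \ref{Sec:SOS}. Section \ref{Sec:Explicit} makes condition (5) explicit in several cases, and section \ref{Sec:Degree} deals with degree bounds.

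\section{Preliminaries}\label{Sec:Prelim}

Throughout, $R$ is a real closed field and $K=R(i)$ with $i^2=-1$. We use the Positivstellensatz and Tarski's transfer principle as in \cite{BCR}.

\begin{Text}
Varieties are reduced but may be reducible, and curves have pure dimension one. For an $R$-algebra $A$ we write $A[i]=A\otimes_RK$ and denote conjugation by $g\mapsto g^*$. Then $gg^*$ is a sum of two squares in $A$. The irreducible components of a real variety are geometrically irreducible.
\end{Text}

\begin{Text}\label{Admissible}
The \emph{branches} of a curve at a point $P$ are the points of the normalisation over $P$. A real point $P$ is an \emph{ordinary multiple point with independent tangents} if its completed local ring is $R[[x_1,\dots,x_r]]/(x_jx_l\mid j<l)$. Equivalently, all $r$ branches at $P$ are real, and a rational function is regular at $P$ as soon as it is regular at these branches with one common value.

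A real affine variety of dimension at most one is called \emph{admissible} if it satisfies conditions (1) and (2) of the theorem. This property is unaffected by real closed extension of the ground field. An admissible curve has no isolated real points. Its regular functions are the tuples of regular functions on the components that agree at the intersection points.
\end{Text}

\begin{Text}\label{Bounded}
We write $B(C)$ for the ring of those $f\in R[C]$ that are bounded on $C(R)$ by an element of $R$. It consists of the functions that are regular at the real points at infinity. For irreducible real $C$, one has $B(C)=R$ if and only if all points at infinity are real \cite[Lemma~1.12]{Pl}. The formation of $B(C)$ commutes with real closed extension.

The \emph{incidence graph} of a curve has a vertex for each irreducible component and a vertex for each intersection point. Each such point is joined to the components containing it. The graph used in \cite{Pl} has only the components as vertices. Both give the same condition (4) unless three components pass through one point. In that case the incidence graph must be used: for the three coordinate axes in $\A^3$ the other graph is a triangle, although psd$=$sos.
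\end{Text}

\begin{Text}\label{Rank}
The convex subrings of $R$ form a chain, and the number of proper ones is the \emph{rank} of $R$. Rank zero means that $R$ is archimedean. A field of finite transcendence degree over $\mathbb Q$ has finite rank. If $R\subset R'$, each convex subring of $R$ is the intersection of $R$ with its convex hull in $R'$.

Suppose that $\fo$ is a maximal proper convex subring, with maximal ideal $\fm$ and residue field $k$. Then $\fo$ is the valuation ring of a real-valued non-archimedean absolute value $|\cdot|_v$, and $\epsilon^n\to0$ in $R$ for all $\epsilon\in\fm$. The completion $\wh R$ is real closed with residue field $k$. If $R$ has finite rank $n$, then $\wh R$ has rank $n$ and $k$ has rank $n-1$.
\end{Text}

For the rest of this section, let $A=R[C]$ with $C(R)$ bounded. Call $a\in A[i]$ \emph{small} if $aa^*<\epsilon^2$ on $C(R)$ for some $\epsilon\in R$ with $\epsilon^n\to0$. The next lemma adapts W\"ormann's proof of Schm\"udgen's theorem \cite{BW}.

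\begin{Lemma}\label{Small}
If $a\in A$ is small, then $1\pm a$ are sums of squares in $A$. In particular, if $R$ is archimedean, every strictly positive element of $A$ is a sum of squares.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the set of sums of squares, and write $f\preceq g$ if $g-f\in\Sigma$. If $h>0$ on $C(R)$, the Positivstellensatz gives $sh=1+t$ with $s,t\in\Sigma$, hence $(1+t)h\in\Sigma$.

We first show that every $f\in A$ satisfies $f\preceq c$ for some $c\in R$. Let $x_1,\dots,x_m$ generate $A$, choose $b\in R$ positive with $h=b-\sum x_j^2>0$ on $C(R)$, and take $t$ as above. For any preordering $T$, the elements $f$ with $c\pm f\in T$ for some $c\in R$ form a subalgebra. For $T=\Sigma+\Sigma h$ it contains the $x_j$, so $c-t\in T$ for some $c$. Then $(1+t)(c-t)\in\Sigma$, and adding $(t-c/2)^2$ gives $t\preceq c'=c+c^2/4$. Therefore $\sum x_j^2\preceq b(1+t)\preceq b(1+c')$, and the subalgebra for $T=\Sigma$ is also all of $A$.

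Now take $t\in\Sigma$ with $(1+t)(\epsilon^2-a^2)\in\Sigma$, and $c\in R$ with $1+t\preceq c$. For large $n$,
\[
a^{2n}\preceq(1+t)a^{2n}\preceq(1+t)\epsilon^{2n}\preceq c\epsilon^{2n}\preceq1.
\]
Choose $n$ to be a power of $2$ and apply $2(1\pm g)=(1\pm g)^2+(1-g^2)$ repeatedly. For the last assertion, write a strictly positive function as $c(1+a)$ with $c>0$ and $\max|a|<1$.
\end{proof}

\begin{Cor}\label{Perturb}
Let $F$ be the total ring of fractions of $A$, let $L\subset F[i]$ be an $A[i]$-submodule, and put $\Sigma(L)=\{\sum_\nu g_\nu g_\nu^*\mid g_\nu\in L\}$. Let $h_1,\dots,h_r\in L$, and let $(a_{jl})$ be a hermitian matrix over $A[i]$ such that all $ra_{jl}$ are small. Then
\[
\sum_jh_jh_j^*+\sum_{j,l}a_{jl}h_jh_l^*\in\Sigma(L).
\]
\end{Cor}

\begin{proof}
Put $b_{jl}=ra_{jl}$. Multiplied by $r$, the expression equals
\[
\sum_j(1+b_{jj})h_jh_j^*+\sum_{j<l}\bigl((b_{jl}h_j+h_l)(b_{jl}h_j+h_l)^*+(1-b_{jl}b_{jl}^*)h_jh_j^*\bigr).
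\]
By the lemma, $1+b_{jj}$ and $1-b_{jl}b_{jl}^*$ are sums of squares.
\end{proof}

\section{Reductions of curves: Generalities}\label{Sec:Red}

\begin{Def}
Let $A$ be an $R$-algebra of bounded polynomial functions on a semialgebraic set $S$. Let $\fo\subset R$ be a convex subring, with residue field $k=\fo/\fm$. We write $A^\circ$ for the ring of $\fo$-valued functions in $A$. Each $f\in A^\circ$ induces a function $\ol f\colon S\to k$, and these functions form the \emph{reduction} $\ol A$. For a subspace $V\subset A$, the image of $V\cap A^\circ$ in $\ol A$ is denoted by $\ol V$. For a real affine curve $C$, we take $A=B(C)$ and $S=C(R)$ and put $\ol C_\fo=\Spec\ol A$.
\end{Def}

\begin{Lemma}\label{Formal}
\begin{enumerate}
\item The ring $\ol A$ does not change if $S$ is replaced by a dense semialgebraic subset.
\item For a convex subring $\fo_1\subset\fo$, the reduction of $A$ with respect to $\fo_1$ is the reduction of $\ol A$, as an algebra of functions on $S$, with respect to $\fo_1/\fm$.
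\item If $V$ has finite codimension in $A$, then $\ol V$ has finite codimension in $\ol A$.
\item Let $R'\supset R$ be real closed, and let $\fo'\subset R'$ be a convex subring with $\fo'\cap R=\fo$ and residue field $k'$. Then $\ol{A\otimes R'}=\ol A\otimes_kk'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $f\in A^\circ$ if and only if $\sup_S|f|\in\fo$, and $\ol f=0$ if and only if $\sup_S|f|\in\fm$. This proves (1). Statement (2) is clear from the definition.

For the rest we use Auerbach's construction of a basis. Let $W\subset A$ have basis $f_1,\dots,f_d$. Choose $P_1,\dots,P_d\in S$ such that $|\det(f_j(P_l))|$ is at least half of its supremum over $S^d$. By Cramer's rule, the basis $e_j$ of $W$ with $e_j(P_l)=\delta_{jl}$ satisfies $|e_j|\le2$ on $S$. Hence $W\cap A^\circ=\bigoplus\fo e_j$, and the $\ol e_j$ form a basis of $\ol W$. The same basis works over $R'$, which gives (4). Moreover $\dim\ol W/\ol{W\cap V}=\dim W/(W\cap V)\le\dim A/V$ for every $W$, which gives (3).
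\end{proof}

\begin{Text}\label{Setup}
From here through Lemma \ref{Localise}, we assume that $\fo$ is a maximal proper convex subring and that $R$ is complete. The absolute value extends to $K$ by $|x+iy|_v=\max(|x|_v,|y|_v)$. We use the following facts about strictly affinoid algebras and Berkovich curves over the complete algebraically closed field $K$. Here $X$ is a connected non-singular projective curve over $K$.

(a) A non-empty finite union $U\ne X^\an$ of affinoid domains in $X^\an$ is affinoid. It has the form $\{|t|\le1\}$ for a rational function $t$, and the rational functions without poles on $U$ are dense in $\sO(U)$ \cite{FM}.

(b) Semistable models of $X$ correspond to semistable vertex sets in $X^\an$, and any finite set of points of type 2 lies in such a set. The fibres of the specialisation map over non-singular points and nodes are open discs and annuli. Their boundary points correspond to the components through the given point. The skeleton $\Gamma$ is a finite metric graph whose complement is a disjoint union of open discs, and there is a retraction $\tau\colon X^\an\to\Gamma$. For a rational function $a\neq0$, the sum of the outgoing slopes of $\log|a|$ along $\Gamma$ at a point $y$ is the coefficient of $y$ in $\tau_*\mathrm{div}(a)$ \cite{BPR}.

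(c) Let $\sA$ be a reduced affinoid algebra of pure dimension one, with spectral unit ball $\sA^\circ$. Its canonical reduction is an affine curve. Over each generic point of this curve lies exactly one point of the Berkovich spectrum, whose residue field is the function field of the component. The spectral norm is the maximum over these points \cite[Prop.~2.4.4]{Be}. If $\sA$ is finite over $K\langle s\rangle$, then $\sA^\circ$ is finite over $\fo[i]\langle s\rangle$ \cite[\S6.4.1]{BGR}.
\end{Text}

We also need Runge's theorem for curves; see Raynaud \cite[Cor.~3.5.2]{Ra} and Bojkovi\'c \cite[Thm.~1.5]{Bo}. Since it is usually stated for discretely valued or $p$-adic fields, we include a proof.

\begin{Lemma}\label{Runge}
Let $U\subset X^\an$ be as in \textup{(a)}, and let $T\subset X(K)\setminus U$ be a finite set meeting every connected component of $X^\an\setminus U$. Then $\sO(X\setminus T)$ is dense in $\sO(U)$.
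\end{Lemma}

\begin{proof}
Let $\mathcal B$ be the closure of $\sO(X\setminus T)$. Its spectrum is the set $H\supset U$ of all $x\in(X\setminus T)^\an$ with $|a(x)|\le\|a\|_U$ for every $a\in\sO(X\setminus T)$.

Let $x\notin U$ be of type 2. We claim that $x\notin H$. Let $W$ be the component of $X^\an\setminus U$ containing $x$, and let $Q\in T\cap W$. Choose a skeleton $\Gamma$ containing $x$ and the finitely many points that $t$ maps to the Gauss point. The latter include the topological and the Shilov boundary of $U$. Then $W\cap\Gamma=\tau(W)$ is connected. Let $G$ be its Green function with pole $\tau(Q)$. Thus $G$ is continuous and piecewise affine on $\Gamma$ and vanishes outside $W$. Its outgoing slopes sum to $-1$ at $\tau(Q)$ and to $0$ elsewhere in $W\cap\Gamma$. It is positive on $W\cap\Gamma$. At the boundary points $y_j$ of this set the slope sums are numbers $\mu_j\ge0$ with $\sum\mu_j=1$.

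Pick $P_j\in X(K)$ with $\tau(P_j)=y_j$, and let $g$ be the genus of $X$. Riemann--Roch gives $a_n\neq0$ with
\[
\mathrm{div}(a_n)\ge\sum_j\lfloor n\mu_j\rfloor P_j-(n+g)Q,
\]
and the difference of the two sides has bounded degree. So the slope sums of $\log|a_n|-nG$ have bounded total mass, and the oscillation of this function on $\Gamma$ is bounded independently of $n$. Hence $|a_n(x)|>\|a_n\|_U$ for large $n$, proving the claim.

Next let $P\in X(K)\setminus(U\cup T)$, and let $D$ be a small open disc around $P$. Its boundary point is not in $H$, so $D\cap H$ is open and closed in $H$. By Shilov's idempotent theorem \cite[Thm.~7.4.1]{Be}, it is the support of an idempotent of $\mathcal B$. This idempotent vanishes on $U$, so it is zero and $P\notin H$. Thus there is $a\in\sO(X\setminus T)$ with $a(P)=1$ and $\|a\|_U<1$. If $f$ is rational without poles on $U$ and has a pole of order $m$ at $P$, then $(1-a^n)^mf$ has no pole at $P$ and tends to $f$. Removing in this way all poles outside $T$, we conclude by (a).
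\end{proof}

\begin{Text}\label{Model}
Let $C$ be a non-singular irreducible real affine curve with $C(R)$ bounded. Let $X$ be the non-singular completion of $C\otimes K$, and $T$ its set of points at infinity. No point of $T$ is real.

Mark $T$ and one real point, and take the stable marked model of $X$ over $\fo[i]$ \cite{Kn}. Then subdivide every edge of its skeleton at the midpoint. Both steps are canonical, so conjugation acts on the resulting projective semistable model, which therefore descends to $\fo$. Let $Z$ be its special fibre over $k(i)$ and $\spe\colon X^\an\to Z$ the specialisation map.

Each node of $Z$ lies on one old and one new component, so conjugation cannot exchange its branches. Hence a component containing a real point contains infinitely many; we call such components real. Non-singular real points of $Z$ lift to $C(R)$ by Hensel's lemma. The points of $\spe(T)$ are not real, because $\spe$ is injective on $T$.

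Let $N$ be the union of $\spe(T)$ and the non-real components. Let $N_\infty$ be the union of the connected components of $N$ that meet $\spe(T)$. Put
\[
Z_0=Z\setminus N_\infty,\qquad U=\spe^{-1}(Z_0).
\]
Then $U$ is affinoid by \ref{Setup}(a), and it contains $C(R)$.
\end{Text}

For a real affine curve $C$ with $C(R)$ bounded, we equip $R[C][i]$ with the norm $\|f\|=\max_{P\in C(R)}|f(P)|_v$. Its unit ball is $R[C]^\circ[i]$.

\begin{Lemma}\label{SmoothHull}
In the situation of \ref{Model}, the completion of $R[C][i]$ is $\sO(U)$ with its spectral norm.
\end{Lemma}

\begin{proof}
By \ref{Setup}(b), each connected component of $N_\infty$ has connected preimage in $X^\an$, and this preimage meets $T$. So $R[C][i]$ is dense in $\sO(U)$ by Lemma \ref{Runge}.

Let $f\in\sO(U)$ have spectral norm $1$. As $Z$ is reduced, $f$ induces a non-zero regular function on $Z_0$. This function is constant on each connected component of $N\setminus N_\infty$, because these are complete. Each of them meets a real component, because $Z$ is connected. Hence the function cannot vanish on all real components, and it is non-zero at some non-singular real point. A lift $P\in C(R)$ of that point satisfies $|f(P)|_v=1$.
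\end{proof}

\begin{Prop}\label{Structure}
Let $C$ be a real affine curve such that $C(R)$ is bounded and has no isolated points. Let $A=R[C]$, with total ring of fractions $F$, and put $\ol C=\ol C_\fo$.
\begin{enumerate}
\item $\ol C$ is a real affine curve over $k$.
\item For each irreducible component $w$ of $\ol C$ there is a conjugation-invariant multiplicative seminorm $|\cdot|_w$ on $F[i]$ extending $|\cdot|_v$, with the same values and with residue field $k(w)(i)$. For $f\in A[i]$ we have $\|f\|=\max_w|f|_w$. If $\|f\|\le1$, the residue of $f$ at $w$ is $\ol f|_w$.
\item For $q\in\ol C(k(i))$ and an invertible ideal $J\subset A[i]$, let $\ol J$ be the image of $J\cap A^\circ[i]$, and put $n_q(J)=\dim_{k(i)}(\ol A[i]/\ol J)_q$. This number is finite, and $n_q(JJ')=n_q(J)+n_q(J')$.
\item The image of $C(R)$ in $\ol C(k)$ is cofinite. In particular, $\ol C(k)$ is bounded.
\end{enumerate}
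\end{Prop}

\begin{proof}
Let $\wt A$ be the normalisation of $A$. Its real points map onto $C(R)$, so $A[i]\subset\wt A[i]$ is isometric. Let $\sA\subset\wt\sA$ be the completions. By Lemma \ref{SmoothHull}, $\wt\sA$ is a smooth affinoid algebra of pure dimension one. Non-zero-divisors of $A[i]$ have finitely many zeros, so they remain non-zero-divisors in $\wt\sA$.

Choose a non-zero-divisor $d$ with $d\wt A\subset A$. Then $d\wt\sA\subset\sA$. Take a finite homomorphism $K\langle t\rangle\to\wt\sA$, and let $\chi$ be the characteristic polynomial of $t$ on $\wt\sA/d\wt\sA$. It is monic over $\fo[i]$. So $s=t\chi(t)$ lies in $\sA$, and $\wt\sA$ is finite over $K\langle s\rangle$. Hence $\sA$ is finite over $K\langle s\rangle$ as well, and it is a reduced affinoid algebra of pure dimension one. Its norm is power-multiplicative and therefore spectral. By density, its canonical reduction is $\ol A[i]$. Since $\ol A$ is a ring of $k$-valued functions, $\ol C$ is real. Now (1) and (2) follow from \ref{Setup}(c). The points given there are of type 2, and they are invariant under conjugation by uniqueness.

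For (3), put $I=J\sA$. This ideal has finite codimension, and $J$ is dense in it. The $\fo[i]$-algebra $D=\sA^\circ/(I\cap\sA^\circ)$ is torsion-free. It is finite by \ref{Setup}(c) and Weierstrass division, since $I$ contains a monic polynomial in $s$ over $\fo[i]$. So $D$ is free. Its generic fibre is $\sA/I$ and its special fibre is $\ol A[i]/\ol J$. As $\fo[i]$ is henselian, $D$ is a product of local rings. Comparing ranks gives
\[
n_q(J)=\sum_x\dim_K\sA_x/J\sA_x,\tag{$*$}
\]
where $x$ runs over the maximal ideals of $\sA$ that reduce to $q$. Each $J\sA_x$ is generated by a non-zero-divisor, so the right-hand side is additive in $J$.

For (4), let $p$ be a non-singular real point of $\ol C$. Choose $a\in A^\circ$ such that $\ol a$ is a non-zero-divisor and a local parameter at $p$. Then $|a|_w=1$ for all $w$, so $\ol{aA[i]}=\ol a\,\ol A[i]$ and $n_p(aA[i])=1$. By $(*)$, exactly one zero of $a$ reduces to $p$. It is fixed by conjugation, hence real.
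\end{proof}

We say that $Q\in C(K)$ \emph{reduces to} $q\in\ol C(k(i))$ if, for all $a\in A^\circ[i]$, the value $a(Q)$ lies in $\fo[i]$ and has residue $\ol a(q)$.

\begin{Lemma}\label{Localise}
In the situation of Prop.~\ref{Structure}, let $J\subset A[i]$ be an ideal with finitely many zeros, none of which reduces to $q$. Then there is $a\in J\cap A^\circ[i]$ with $\ol a(q)\ne0$.
\end{Lemma}

\begin{proof}
Let $Q$ be a zero of $J$. If $|b(Q)|_v>1$ for some $b\in A^\circ[i]$, put $a_Q=1-b/b(Q)$. Otherwise there is $b\in A^\circ[i]$ such that the residue of $b(Q)$ differs from $\ol b(q)$, and we put $a_Q=b-b(Q)$. A power of $\prod_Qa_Q$ has the required properties.
\end{proof}

We now drop the assumptions on $R$ and $\fo$.

\begin{Prop}\label{Finite}
For every real affine curve $C$ and every convex subring $\fo$, the reduction $\ol C_\fo$ is a real affine $k$-variety of dimension at most one.
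\end{Prop}

\begin{proof}
Call $(A,S)$ \emph{tame} if $A=R[V]$ for a real affine variety $V$ of dimension at most one with $V(R)$ bounded, and $S\subset V(R)$ is cofinite and Zariski-dense. Tameness passes to a subalgebra of finite codimension, together with the image of $S$. Indeed, such a subalgebra is finitely generated by the Artin--Tate lemma, and the map of spectra is an isomorphism outside finite sets. If $\wt C$ is the normalisation of $C$, then $B(C)$ has finite codimension in $B(\wt C)$. By \ref{Bounded} it follows that $B(C)$, with the image of $C(R)$, is tame.

We show that all reductions of a tame pair are finitely generated of dimension at most one. By Lemma \ref{Formal}(4) we may assume that $R$ has finite rank, and we use induction on the rank. The case $\fo=R$ is trivial. By Lemma \ref{Formal}(2) and (4), it suffices to show that $\ol A$, with the image of $S$, is tame when $\fo$ is maximal proper and $R$ is complete.

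Let $V'$ be the disjoint union of the isolated points of $S$ and the normalisation of the one-dimensional part of $V$. Then $V'(R)$ maps onto the closure of $S$, and $A$ has finite codimension in $R[V']$. By Lemma \ref{Formal}(1) and (3), $\ol A$ is a subalgebra of finite codimension in $\ol{R[V']}$. The latter is tame by Prop.~\ref{Structure}.
\end{proof}

\section{Sums of squares on curves}\label{Sec:SOS}

We begin with the necessity of the new condition. The argument is a valuation-theoretic form of the degeneration arguments for genus one in \cite{S1,S4}.

\begin{Prop}\label{Necessary}
Let $C$ be a real affine curve with psd$=$sos in $R[C]$. Then psd$=$sos in $k[\ol C_\fo]$ for every convex subring $\fo$.
\end{Prop}

\begin{proof}
Let $f\in B(C)^\circ$ be such that $\ol f$ is psd. Then $\inf_{C(R)}f$ is non-negative or lies in $\fm$. So $f+\epsilon$ is psd for some $\epsilon\in\fm$, and we can write $f+\epsilon=\sum g_j^2$. From $g_j^2\le f+\epsilon$ we get $g_j\in B(C)^\circ$. Hence $\ol f=\sum\ol g_j^2$.
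\end{proof}

For the converse we prove a stronger statement, which is suited to induction.

\begin{Def}\label{Pair}
Let $C$ be a real affine curve, $A=R[C]$, and $F$ the total ring of fractions. A \emph{positive pair} $(L,f)$ on $C$ consists of an invertible fractional ideal $L\subset F[i]$ of $A[i]$ and an element $f\in F\cap LL^*$ such that:
\begin{enumerate}
\item $L_Q=A[i]_Q$ for every non-real $Q\in C(K)$;
\item for every $P\in C(R)$ there is $\lambda\in L^{-1}$ with $(\lambda\lambda^*f)(P)>0$.
\end{enumerate}
We say that $C$ has \emph{property} (P) if $f\in\Sigma(L)$ for every positive pair $(L,f)$.
\end{Def}

In (2), $\lambda$ generates $L^{-1}$ at $P$, and $f$ generates $LL^*$ at $P$. It follows that $f$ is a unit of $F$ and that $\mu\mu^*f$ is psd for every $\mu\in L^{-1}$. If $\lambda_1,\dots,\lambda_r$ generate $L^{-1}$, then (2) is equivalent to $f\sum\lambda_j\lambda_j^*>0$ on $C(R)$. By Tarski's principle, neither the positivity of a pair nor the relation $f\in\Sigma(L)$ is affected by real closed extension.

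\begin{Lemma}\label{Archimedean}
If $R$ is archimedean and $C(R)$ is bounded, then $C$ has property \textup{(P)}.
\end{Lemma}

\begin{proof}
Let $(L,f)$ be a positive pair. Write $1=\sum\lambda_jh_j$ with $h_j\in L$ and $\lambda_j\in L^{-1}$. Put $u=\sum h_jh_j^*$ and $\theta=\sum\lambda_j\lambda_j^*$. The elements $u\theta$ and $f\theta$ of $A$ are strictly positive. Choose $c,\delta>0$ such that $e=1-cu\theta\ge0$ and $cf\theta>\delta$ on $C(R)$. Then $\max e<1$, and
\[
f=\bigl(cf\theta(1+e+\dots+e^{n-1})-\delta\bigr)u+\delta\Bigl(u+\sum_{j,l}\delta^{-1}e^nf\lambda_j\lambda_l^*\cdot h_jh_l^*\Bigr).
\]
The first summand lies in $\Sigma(L)$ by Lemma \ref{Small}. For large $n$, so does the second, by Cor.~\ref{Perturb}.
\end{proof}

\begin{Text}\label{Weights}
Let $R$, $\fo$ and $C$ be as in Prop.~\ref{Structure}, and assume that $\ol C$ is admissible. Then the image of $C(R)$ is dense in $\ol C(k)$, so psd elements of $A^\circ$ have psd reductions. Fix a positive pair $(L,f)$ on $C$.

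Call $Q\in C(K)$ \emph{nearly real} if it reduces to a real point of $\ol C$. Real points are nearly real. From each conjugate pair of non-real, nearly real zeros of $f$, select one point $Q$. Let $M\subset L$ be the invertible fractional ideal with $M_Q=fA[i]_Q$ at the selected points and $M_Q=L_Q$ elsewhere. Then $M$ differs from $A[i]$ only at nearly real points, and
\[
J_0=f(MM^*)^{-1}
\]
is an invertible ideal of $A[i]$ without nearly real zeros.

For each component $w$ of $\ol C$ choose $c_w\in R^\times$ with $|c_w|_v^2=|f|_w$. We say that $g\in F[i]$ has \emph{weight} $m\in\Z$ if $|g|_w\le|c_w|_v^m$ for all $w$. In that case, the residues of the elements $g/c_w^m$ define
\[
\rho_m(g)\in\prod_wk(w)(i),
\]
an element of the total ring of fractions of $\ol A[i]$. The maps $\rho_m$ are additive, commute with conjugation, and satisfy $\rho_m(g)\rho_n(h)=\rho_{m+n}(gh)$. The elements of weight $0$ in $A[i]$ are those of $A^\circ[i]$.

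Let $M_+$ be the set of elements of weight $1$ in $M$, and $M_-$ the set of elements of weight $-1$ in $M^{-1}$. Put $\ol M_\pm=\rho_{\pm1}(M_\pm)$. These are $\ol A[i]$-modules with $\ol M_+\ol M_-\subset\ol A[i]$.
\end{Text}

\begin{Prop}\label{ReducePair}
We have $\ol M_+\ol M_-=\ol A[i]$, and $(\ol M_+,\rho_2(f))$ is a positive pair on $\ol C$.
\end{Prop}

\begin{proof}
\emph{Non-real points.} Let $q\in\ol C(k(i))$ be non-real. By admissibility, it lies on only one component $w$. Lemma \ref{Localise}, applied to $M\cap M^{-1}\cap A[i]$, gives $a\in M\cap M^{-1}\cap A^\circ[i]$ with $\ol a(q)\ne0$. After multiplying by a suitable element of $A^\circ[i]$, we may assume that $\ol a$ vanishes on all components $w'\neq w$. Then $|a|_{w'}<1$, and replacing $a$ by a power makes these numbers as small as we wish. We obtain $c_wa\in M_+$ and $c_w^{-1}a\in M_-$, both with image $\ol a$. Since $\ol M_+\ol M_-\subset\ol A[i]$, it follows that
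\[
(\ol M_+)_q=(\ol M_-)_q=\ol A[i]_q.
\]

\emph{Real points.} First we find $\lambda\in M^{-1}$ with $|\lambda|_w=|c_w|_v^{-1}$ for all $w$. Take a unit $\lambda_0$ of $F[i]$ in $M^{-1}$. Take $e_w\in A^\circ$ whose reduction is non-zero on $w$ and zero on the other components, and $b_w\in R$ with $|b_w|_v=|c_w\lambda_0|_w^{-1}$. Then $\lambda=\lambda_0\sum_wb_we_w^n$ will do for large $n$. It is a unit of $F[i]$, because $\max_w|\cdot|_w$ is a norm.

Put $J=\lambda M$ and $b=\lambda\lambda^*f$. Then $J$ is an invertible ideal with $J\cap A^\circ[i]=\lambda M_+$. The element $b\in A$ is psd and satisfies $|b|_w=1$ for all $w$. Moreover
\[
bA[i]=JJ^*J_0,\qquad\ol{bA[i]}=\ol b\,\ol A[i].
\]

Let $p\in\ol C(k)$, and let $\ord_1,\dots,\ord_r$ be the valuations of the branches at $p$. These branches are real and $\ol b$ is psd, so $\ord_j(\ol b)=2m_j$ is even. We have $n_p(J^*)=n_p(J)$ because $p$ is real, and $n_p(J_0)=0$ by Lemma \ref{Localise}. Hence Prop.~\ref{Structure}(3) yields
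\[
2n_p(J)=n_p(bA[i])=\sum_j\ord_j(\ol b)=2\sum_jm_j.
\]
On the other hand, consider the ideal of $\ol A[i]_p$ defined by $\ord_j>m_j$ for all $j$. By the description of the local ring in \ref{Admissible}, its codimension is
\[
\sum_j(m_j+1)-(r-1)=n_p(J)+1.
\]
So it does not contain $\ol J_p$. This means that $\ord_j(\ol{\lambda g})\le m_j$ for some $g\in M_+$ and some $j$.

Choose $a\in J_0\cap A^\circ[i]$ with $\ol a(p)\ne0$, and put $\mu=ag^*/f$. Then $\mu$ lies in $J_0M^*f^{-1}=M^{-1}$ and has weight $-1$, so $\mu\in M_-$. From
\[
b\cdot\mu g=a(\lambda g)(\lambda g)^*
\]
we get $\ord_j(\ol{\mu g})\le0$. Thus $\ol{\mu g}\in\ol M_+\ol M_-$ does not vanish at $p$.

We have shown that the ideal $\ol M_+\ol M_-$ has no zeros. So $\ol M_+$ is invertible with inverse $\ol M_-$, and it satisfies \ref{Pair}(1). The inclusion $fM_-M_-^*\subset A^\circ[i]$ gives $\rho_2(f)\in\ol M_+\ol M_+^*$. Finally, $\mu\mu^*f=a^*\mu g$ is psd, and its reduction is non-zero at $p$. So this reduction is positive at $p$, which is \ref{Pair}(2).
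\end{proof}

\begin{Prop}\label{Lift}
In the situation of \ref{Weights}, if $\ol C$ has property \textup{(P)}, then so does $C$.
\end{Prop}

\begin{proof}
By Prop.~\ref{ReducePair} there is $e\in A[i]$ with $\|e\|<1$ and $1-e\in M_+M_-$. Then $1-e^n\in M_+M_-$ for all $n$. From $MM^{-1}=A[i]$ we see, by scaling, that $M_+M_-$ contains a non-zero constant. Hence it contains $e^n$ for large $n$. We can therefore write
\[
1=\sum_{j=1}^r\lambda_jh_j,\qquad h_j\in M_+,\quad\lambda_j\in M_-.
\]
Put $u=\sum h_jh_j^*$ and $\theta=\sum\lambda_j\lambda_j^*$. The $\rho_{-1}(\lambda_j)$ generate $\ol M_-$, so $\ol{f\theta}$ is strictly positive on the closed bounded set $\ol C(k)$. Choose a positive unit $\delta\in\fo$ such that $\ol{f\theta}-\ol{\delta u\theta}$ is still strictly positive. Then $(\ol M_+,\rho_2(f-\delta u))$ is a positive pair. By property (P) for $\ol C$, there are $g_\nu\in M_+$ such that
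\[
d=f-\delta u-\sum_\nu g_\nu g_\nu^*\in MM^*
\]
satisfies $\rho_2(d)=0$. The elements $a_{jl}=\delta^{-1}d\lambda_j\lambda_l^*$ of $A[i]$ form a hermitian matrix, and $|a_{jl}|_w<1$ for all $w$. Hence $\|a_{jl}\|<1$, so $ra_{jl}$ is small. By Cor.~\ref{Perturb},
\[
f=\sum_\nu g_\nu g_\nu^*+\delta\Bigl(u+\sum_{j,l}a_{jl}h_jh_l^*\Bigr)\in\Sigma(M)\subset\Sigma(L).\qedhere
\]
\end{proof}

\begin{Thm}\label{BoundedCase}
Let $C$ be a real affine curve over any real closed field $R$, with $C(R)$ bounded. If $\ol C_\fo$ is admissible for every convex subring $\fo$, then $C$ has property \textup{(P)}.
\end{Thm}

\begin{proof}
By \ref{Rank} and Lemma \ref{Formal}(4), the hypothesis holds over a real closed extension if and only if it holds over the ground field. The curve and a given positive pair are defined over a real closed subfield of finite transcendence degree. So we may assume that $R$ has finite rank, and we use induction. Rank zero is Lemma \ref{Archimedean}.

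Otherwise let $\fo$ be the maximal proper convex subring. We may replace $R$ by its completion. The curve $C=\ol C_R$ is admissible, so Prop.~\ref{Structure} applies. The curve $\ol C=\ol C_\fo$ is admissible too, so the image of $C(R)$ is dense in $\ol C(k)$. By Lemma \ref{Formal}(1) and (2), the reductions of $\ol C$ are the $\ol C_{\fo_1}$ with $\fo_1\subset\fo$. Hence $\ol C$ has property (P) by induction, and Prop.~\ref{Lift} finishes the proof.
\end{proof}

It remains to allow real zeros and unbounded components.

\begin{Thm}\label{Main}
Let $C$ be a real affine curve over a real closed field $R$, and let $C'$ be the union of the irreducible components $D$ with $B(D)=R$. Then psd$=$sos in $R[C]$ if and only if conditions \textup{(1)--(5)} of the introduction hold.
\end{Thm}

\begin{proof}
\emph{Necessity.} The following is known over every real closed field. A real curve with psd$=$sos satisfies (1) by \cite[Cor.~4.22]{S2} and (2) by \cite[Prop.~3.4]{Pl}. The property psd$=$sos passes to closed subcurves \cite[Prop.~3.3]{Pl}. An irreducible curve $D$ with $B(D)=R$ and psd$=$sos is an open subcurve of $\A^1_R$ \cite[Thm.~4.17]{S2}. This gives (1)--(3). Applied over $k$, together with Props.~\ref{Finite} and \ref{Necessary}, it also gives (5).

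For (4) we recall the argument of \cite[Thm.~3.13]{Pl}. A cycle in the incidence graph yields a component $D\subset\A^1_R$ and a connected subcurve $E$ of $C'$ that meet in real points $P_1<\dots<P_r$ with $r\ge2$. Let $g$ be the polynomial of degree $r-1$ with $g(P_j)=(-1)^j$. All its zeros are real. The function $(g^2,1)$ on $D\cup E$ is psd, hence of the form $\sum f_\nu^2$. Each $f_\nu$ is bounded, and so constant, on $E$. On $D$, the rational function $f_\nu/g$ is bounded on the real line and has no non-real poles, so it is constant as well. Thus $f_\nu(P_1)=f_\nu(P_2)=-f_\nu(P_1)$ for all $\nu$, contradicting $\sum f_\nu(P_1)^2=1$.

\smallskip
\emph{Sufficiency.} We may assume that $C$ is connected. Let $f\in R[C]$ be psd. By (3), $f$ has the form $\gamma\gamma^*$ on each component of $C'$. By (4), these components can be ordered so that each meets the union of the earlier ones in at most one point. Multiplying successively by constants $z\in K$ with $zz^*=1$, we obtain $\gamma\in R[C'][i]$ with $f|_{C'}=\gamma\gamma^*$. If $C=C'$, we are done.

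Otherwise let $C''$ be the union of the remaining components, and put $C_0=\Spec B(C)$. By \ref{Admissible} and \ref{Bounded}, $C_0$ arises from $C''$ in two steps. One adds the real points at infinity. Then, for each connected component $E$ of $C'$, one glues the points of $E\cap C''$ transversally to a single point $P_E$. So $C_0$ is an admissible curve with $C_0(R)$ bounded, and it has the same non-real points as $C''$. The image of $C(R)$ is dense in $C_0(R)$, so $C_0$ has the same reductions as $C$. By (5) and Thm.~\ref{BoundedCase}, $C_0$ has property (P).

Let $f_0$ be the rational function on $C_0$ that equals $1$ on the components where $f$ vanishes identically, and $f$ on the others. At each real branch $\beta$ of $C_0$ it has even order and positive leading coefficient. So there is a rational function $\gamma_\beta$ over $K$ such that $f_0/(\gamma_\beta\gamma_\beta^*)$ has value $1$ at $\beta$. If $\beta$ lies over a point $P\in C(R)$ with $f(P)\ne0$, we take $\gamma_\beta$ to be the constant $\gamma(P)$ for $P\in C'$, and the constant $\sqrt{f(P)}$ for $P\notin C'$.

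Define a fractional ideal $L$ on $C_0\otimes K$ as follows. It is trivial at non-real points. At a real point $P_0$, it consists of those $g$ for which the functions $g/\gamma_\beta$ are regular at the branches $\beta$ over $P_0$ and have one common value there. By \ref{Admissible}, any $g$ with common value $1$ is a local generator. For all but finitely many $P_0$ we get the local ring itself. Thus $L$ is invertible, and $(L,f_0)$ is a positive pair. Hence $f_0=\sum g_\nu g_\nu^*$ with $g_\nu\in L$. Let $z_\nu(P_0)$ be the common value of the $g_\nu/\gamma_\beta$ at $P_0$. Then $\sum_\nu z_\nu(P_0)z_\nu(P_0)^*=1$.

Now define $G_\nu$ on $C\otimes K$ by
\[
G_\nu=\begin{cases}
g_\nu&\text{on the components of $C''$ where $f\not\equiv0$,}\\
0&\text{on the other components of $C''$,}\\
z_\nu(P_E)\,\gamma&\text{on each connected component $E$ of $C'$.}
\end{cases}
\]
Then $f=\sum G_\nu G_\nu^*$, and it remains to check that $G_\nu$ is regular. A non-real point lies on only one component, so $G_\nu$ is regular there. Let $P\in C(R)$ have image $P_0$ in $C_0$. If $f(P)=0$, then $G_\nu$ vanishes at every branch over $P$. If $f(P)\ne0$, its value at every branch is $z_\nu(P_0)\gamma(P)$ for $P\in C'$, and $z_\nu(P_0)\sqrt{f(P)}$ for $P\notin C'$. So $G_\nu\in R[C][i]$ by \ref{Admissible}, and $f$ is a sum of squares in $R[C]$.
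\end{proof}

\section{Explicit criteria}\label{Sec:Explicit}

Reductions of plane curves can often be read off from an equation.

\begin{Lemma}\label{Plane}
Let $\Phi\in\fo[x,y]$ be monic in $y$, and assume that $\ol\Phi$ is square-free and defines a real curve. Then the elements of $R[x,y]/(\Phi)$ that are $\fo$-valued on $\{\Phi=0\}\cap\fo^2$ are those of $\fo[x,y]/(\Phi)$. Their reductions form the ring $k[x,y]/(\ol\Phi)$.
\end{Lemma}

\begin{proof}
A non-zero element can be written as $cg$ with $c\in R$, $g\in\fo[x,y]$, $\deg_yg<\deg_y\Phi$ and $\ol g\ne0$. Then $\ol g$ is non-zero at some non-singular real point of $\{\ol\Phi=0\}$. That point lifts, since $\fo$ is henselian.
\end{proof}

\begin{Examples}
All curves below satisfy conditions (1)--(4), so only (5) has to be checked.

(1) Let $C=\{(x^2+y^2-1)(y-a)=0\}$ with $0\le a<1$. The ring $B(C)$ is generated by $y$ and $z=(y-a)x$, subject to $z^2=(y-a)^2(1-y^2)$. By the lemma, $\ol C_\fo$ has the same equation with $\ol a$ in place of $a$. Its singular point is a node with real tangents if $\ol a<1$, and a cusp if $\ol a=1$. So psd$=$sos if and only if $1-a$ is not infinitesimal.

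\smallskip
(2) Let $C=\{y^2=x(\alpha-x)(1-\beta-x)(1-x)\}$ as in the introduction. The inequalities $(\alpha/2)^n\le\beta$ and $(\beta/2)^n\le\alpha$ hold for some $n$ if and only if no $\fm$ contains exactly one of $\alpha$ and $\beta$. If $\fm$ contains exactly one, then $\ol C_\fo$ has an isolated real point or a cusp. If it contains neither, then $\ol C_\fo$ is irreducible with at most a node with real tangents.

Suppose that the inequalities hold and $\alpha,\beta\in\fm$. In the coordinates $x/\alpha$ and $y/\alpha$, the first oval reduces to an ellipse. The products of $1$, $x/\alpha$ and $y/\alpha$ with $(1-x)^{n+1}$ have unchanged reductions on the first oval and reduce to zero on the second. By symmetry, $\ol C_\fo$ is a disjoint union of two ellipses. This proves the criterion in the introduction.

\smallskip
(3) Consider the hyperelliptic curve
\[
y^2=(1-x^2)\prod_{j=1}^g\bigl((x-u_j)^2+v_j^2\bigr),\qquad v_j>0.
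\]
Given $\fo$, divide each factor with $u_j^2+v_j^2\notin\fo$ by this constant and rescale $y$. These factors then reduce to $1$, and the lemma applies. The reduction is irreducible. It is admissible if and only if all real roots of the reduced product are double and lie in $(-1,1)$. Therefore psd$=$sos if and only if there is $n\in\N$ such that
\begin{itemize}
\item[(a)] for each $j$, we have $|u_j|\le1-1/n$ or $v_j\ge(2+|u_j|)^{-n}$;
\item[(b)] for $j\ne l$ with $|u_j|,|u_l|\le1$, we have $|u_j-u_l|+v_j+v_l\ge1/n$.
\end{itemize}
Indeed, these conditions exclude the forbidden roots for every $\fo$. If (a) fails for some $j$ and all $n$, a forbidden root appears for the convex hull of $\Z[u_j]$. If (b) fails for all $n$, one appears for the convex hull of $\Z$.

The case $g=1$ contains the third example of the introduction. Over a field of finite rank, it shows that any given proper convex subring can be the only one for which (5) fails.
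\end{Examples}

For non-singular curves over the field of real Puiseux series, condition (5) can be expressed through the semistable reduction.

\begin{Cor}\label{Semistable}
Let $R=\bigcup_m\R((s^{1/m}))$, and let $C$ be a non-singular irreducible real affine curve with $C(R)$ bounded. Form $Z_0$ as in \ref{Model} over the completion of $R$. Let $Z'$ be the union of the complete irreducible components of $Z_0$, and $Z''$ the union of the others. Then psd$=$sos in $R[C]$ if and only if the following hold:
\begin{enumerate}
\item Each connected component of $Z'$ that is stable under conjugation has arithmetic genus $0$ and meets $Z''$ only in real points.
\item Each other connected component of $Z'$ meets only one irreducible component of $Z''$.
\item Distinct irreducible components of $Z''$ meet only in real points.
\end{enumerate}
\end{Cor}

\begin{proof}
The field $R$ has just one proper convex subring $\fo$. The model in \ref{Model} is defined over some $\mathbb C[[s^{1/m}]]$. Over this ring, any proper subset of the components of $Z$ can be contracted to give a normal model \cite[\S6.7]{BLR}. The new special fibre is reduced and has the same arithmetic genus. So contracting a connected component $E$ of $Z'$ produces a point whose branches are the $r$ points of $E\cap Z''$ and whose $\delta$-invariant is $p_a(E)+r-1$. A point with $r$ branches is an ordinary multiple point with independent tangents over $\mathbb C$ exactly when $\delta=r-1$.

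After all of $Z'$ is contracted, the image of $Z_0$ is affine and reduced, with preimage $U$. It is therefore the canonical reduction of $U$, which is $\ol C_\fo\otimes\mathbb C$ by Lemma \ref{SmoothHull}. The three conditions now say that $\ol C_\fo$ is admissible.
\end{proof}

\section{Applications to degree bounds}\label{Sec:Degree}

Let $C\subset\A^n$ be a real affine curve over $R$. Call $C$ \emph{$(d,e)$-sos} if every polynomial of degree at most $d$ that is psd on $C(R)$ equals, in $R[C]$, a sum of squares of polynomials of degree at most $e$. The number of squares can be bounded in terms of $n$ and $e$, so this is a first-order property. The link between such bounds and real closed extensions is well known; see \cite{S3}. For non-singular curves over $\R$, the following corollary is due to Scheiderer \cite{S5}.

\begin{Cor}\label{Stable}
If psd$=$sos in $R[C]$, then psd$=$sos in $R'[C]$ for every real closed field $R'\supset R$. Moreover, for every $d$ there is $e$ such that $C$ is $(d,e)$-sos.
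\end{Cor}

\begin{proof}
Conditions (1)--(4) are preserved by extension, and so is (5) by Lemma \ref{Formal}(4). Suppose that the second assertion fails for some $d$, and choose a counterexample $f_e$ for each $e$. In a non-principal ultrapower of $R$, the sequence $(f_e)$ defines a psd polynomial that is not a sum of squares on $C$. This contradicts the first assertion.
\end{proof}

Now let $(C_s)_{s\in S}$ be a family of real affine curves in $\A^n_\R$ over a semialgebraic set $S$. We assume that the ideal of $C_s$ is generated by finitely many polynomials whose coefficients are polynomials in $s$. By Tarski's principle, every $s\in S(R)$ with $R\supset\R$ defines a real curve over $R$.

\begin{Cor}
\begin{enumerate}
\item The following are equivalent: for every $d$ there is $e$ such that all $C_s$ are $(d,e)$-sos; and $C_s$ satisfies conditions \textup{(1)--(5)} for every real closed $R\supset\R$ and every $s\in S(R)$.
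\item Let $S=(0,1)$, and assume that psd$=$sos on each $C_s$. Let $C$ be the curve over the field of real Puiseux series in $s$ defined by the family, and let $\ol C$ be its reduction to $\R$. Then $\ol C$ is admissible if and only if, for every $d$, there is $e$ such that $C_s$ is $(d,e)$-sos for all sufficiently small $s>0$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) Uniform bounds transfer to every $R$ and imply psd$=$sos there. If they fail for some $d$, an ultraproduct of counterexamples $(s_e,f_e)$ gives a curve $C_s$ with psd$\ne$sos. Now apply Thm.~\ref{Main}.

(2) A first-order property of $s$ holds in the Puiseux field if and only if it holds for all small real $s>0$. Conditions (1)--(4) are of this kind, since after reparametrisation the normalisation, singular points and points at infinity of $C$ specialise to those of $C_s$ for small $s$. So $C$ satisfies (1)--(4), and psd$=$sos on $C$ if and only if $\ol C$ is admissible. By Cor.~\ref{Stable}, this is equivalent to $C$ being $(d,e)$-sos for every $d$ and a suitable $e$. The claim follows by transfer.
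\end{proof}

For a one-parameter family of non-singular irreducible curves with compact real locus, of any genus, Cor.~\ref{Semistable} thus decides from the semistable limit whether the degrees stay bounded. The proofs do not provide explicit values for the bounds.

\begin{thebibliography}{BGR}

\bibitem[BPR]{BPR} M.~Baker, S.~Payne, J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013), 93--121.

\bibitem[Be]{Be} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[BW]{BW} R.~Berr, T.~W\"ormann, \emph{Positive polynomials on compact sets}, Manuscripta Math. 104 (2001), 135--143.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bo]{Bo} V.~Bojkovi\'c, \emph{Mittag-Leffler problems on Berkovich curves}, arXiv:1901.07650.

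\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[FM]{FM} J.~Fresnel, M.~Matignon, \emph{Sur les espaces analytiques quasi-compacts de dimension 1 sur un corps valu\'e complet ultram\'etrique}, Ann. Mat. Pura Appl. 145 (1986), 159--210.

\bibitem[Kn]{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983), 161--199.

\bibitem[Pl]{Pl} D.~Plaumann, \emph{Sums of squares on reducible real curves}, Math. Z. 265 (2010), 777--797. Numbering as in arXiv:0808.0460.

\bibitem[Ra]{Ra} M.~Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994), 425--462.

\bibitem[S1]{S1} C.~Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000), 1039--1069.

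\bibitem[S2]{S2} C.~Scheiderer, \emph{Sums of squares on real algebraic curves}, Math. Z. 245 (2003), 725--760.

\bibitem[S3]{S3} C.~Scheiderer, \emph{Non-existence of degree bounds for weighted sums of squares representations}, J. Complexity 21 (2005), 823--844.

\bibitem[S4]{S4} C.~Scheiderer, \emph{Convex hulls of curves of genus one}, Adv. Math. 228 (2011), 2606--2622.

\bibitem[S5]{S5} C.~Scheiderer, \emph{Semidefinite representation for convex hulls of real algebraic curves}, SIAM J. Appl. Algebra Geom. 2 (2018), 1--25.

\end{thebibliography}

\end{document}
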